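# Split and open: one short proof for maximum agreement and compatible supertrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoang and Sung proved that a maximum agreement supertree and a maximum compatible supertree of $k$ trees of degree at most $D$ can be found in polynomial time when $k$ and $D$ are fixed. We derive all of their bounds, rooted and unrooted, from one recurrence on tuples of forests. It has two moves, and the two problems differ only in a side condition on one move. The proof also lowers the time for agreement supertrees from $(kD)^{O(kD)}n^k$ to $2^{O(kD)}n^k$.

## 1. Introduction

Let $T_1,\dots,T_k$ be phylogenetic trees, all rooted or all unrooted, with leaf sets $L_1,\dots,L_k$. Put $L=\bigcup_i L_i$ and $n=|L|$. Let $D$ be the maximum degree, which for rooted trees means the maximum number of children. Internal vertices have at least two children in a rooted tree, and degree at least three in an unrooted tree. The restriction $T|S$ is the phylogenetic tree that $T$ induces on its leaves in $S$.

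A tree $Y$ with leaf set $X\subseteq L$ is

- an *agreement supertree* if $Y|L_i=T_i|X$ for all $i$;
- a *compatible supertree* if $Y|L_i$ refines $T_i|X$ for all $i$, that is, $T_i|X$ arises from $Y|L_i$ by contracting inner edges.

The problems MASP and MCSP ask, respectively, for such a tree with as many leaves as possible.

### Previous results

For rooted binary trees, Jansson, Ng, Sadakane and Sung [5] gave an $n^{O(k^2)}$ algorithm, and Guillemot and Berry [2] improved this to $O(8^kn^k)$. Ganapathy and Warnow [1] solved MCSP in time $O(4^{kD}n^k)$ when all leaf sets are equal. Hoang and Sung [3, 4] settled the general case. Theirs is the simplest proof of the general theorem that I know. The bounds and comparisons here refer to the conference text [3]; of the journal version [4] I have seen only the abstract.

| Problem | Hoang and Sung [3] | This paper |
|---|---|---|
| MASP, rooted | $O((kD)^{kD+3}(2n)^k)$ | $O(3^{kD}n^k)$ |
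| MASP, unrooted | $O((kD)^{kD+3}(4n)^k)$ | $O(3^{kD}(2n)^k)$ |
| MCSP, rooted | $O(4^{kD}n^k)$ | $O(3^{kD}n^k)$ |
| MCSP, unrooted | $O(4^{kD}n^k)$ | $O(3^{kD}(2n)^k)$ |
| Both, rooted binary | $O(6^kn^k)$ | $O(6^kn^k)$ |

**Theorem.** *MASP and MCSP can both be solved in time $O(3^{kD}n^k)$ for rooted trees, $O(3^{kD}(2n)^k)$ for unrooted trees, and $O(6^kn^k)$ for rooted binary trees.*

We use the usual RAM model, in which a table address fits in a word. We assume $k\ge2$, and $D\ge2$ (rooted) or $D\ge3$ (unrooted). Otherwise $T_1$ or the star on $L$ is optimal. Since $2\cdot3^D\le4^D$ for $D\ge3$, and $4\le kD$, the theorem implies every bound of [3].

### What is new

The proof in [3] uses two dynamic programs. Each has its own states, its own notion of solution, its own decomposition and its own extension to unrooted trees. There are twelve lemmas, four of which have their proofs deferred. Agreement is the harder case, because all children of a supertree vertex, up to $kD$ of them, are chosen at once.

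Here we let *partial solutions be forests*. Subtrees are collected by two-way unions, and their common parent is added in a separate move. Both operations commute with restriction. This removes the multiway decompositions, their enumeration, and the need to bound the degree of the supertree. It also makes agreement and compatibility the same argument. The whole proof consists of one recurrence (Lemma 1), one observation about rooting (Lemma 2), and a count.

Several ingredients are inherited. Dynamic programming over tuples of subtrees comes from [1, 2, 3]. Condition (2) below, and the sharing of subproblems between rootings, appear in [3]. Forests of sibling subtrees are familiar subproblems in tree alignment [6]. No result of these papers is used.

## 2. Forests

We identify a rooted tree with its family of *clusters*, the leaf sets below its vertices. This standard representation [7, §3.5] extends to forests.

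A *forest* $F$ is a finite family of nonempty sets, any two nested or disjoint, that contains $\{x\}$ for every $x$ in $L(F)=\bigcup F$. A *component* consists of a maximal cluster and all clusters inside it. It *meets* a set if one of its leaves lies in that set. A *tree* is a forest with at most one component, so the empty forest is a tree. A tree is *nontrivial* if it has at least two leaves. Restriction is
$$F|S=\{C\cap S: C\in F\}\setminus\{\emptyset\},$$
and contracting an inner edge deletes a cluster. To treat both problems together, define
$$F\succeq G\quad\text{to mean}\quad
\begin{cases}F=G&\text{for agreement,}\\ F\supseteq G\text{ and }L(F)=L(G)&\text{for compatibility.}\end{cases}$$

We use three operations:

- $F\sqcup G$ is the union of two forests with disjoint leaf sets;
- $F^+=F\cup\{L(F)\}$ adds a common root if there is none, with $\emptyset^+=\emptyset$;
- $F^-=F\setminus\{L(F)\}$ deletes the root of a nontrivial tree.

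Directly from the definitions, the first two preserve $\succeq$ and commute with restriction:
$$(F\sqcup G)|S=(F|S)\sqcup(G|S),\qquad F^+|S=(F|S)^+ .$$

## 3. The recurrence

A *state* is a tuple $\mathbf F=(F_1,\dots,F_k)$ of forests with $L(F_i)\subseteq L_i$. It is *empty* if every $F_i$ is empty. A forest $Y$ with leaf set $X\subseteq L$ *solves* $\mathbf F$ if
$$Y|L_i\succeq F_i|X\qquad\text{for all } i. \tag{1}$$
Here $L_i$ is always the leaf set of the original input tree. Comparing the leaf sets of the two sides gives
$$X\cap L_i=X\cap L(F_i). \tag{2}$$
In particular, only the empty forest solves the empty state.

Let $f(\mathbf F)$ be the largest number of leaves in a solution. If $Y$ solves a tuple of trees, then so does the tree $Y^+$. Hence, for rooted input, the optimum we want is $f(T_1,\dots,T_k)$.

The *atom* of a label $x\in L$ is the state in which $F_i$ is the single leaf $x$ if $x\in L_i$, and is empty otherwise. The leaf $x$ solves it, so by (2) its value is $1$.

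There are two moves from a state $\mathbf F$.

> **Split.** Write $F_i=G_i\sqcup H_i$ for every $i$, so that neither of the states $\mathbf G,\mathbf H$ is empty. This move has value $f(\mathbf G)+f(\mathbf H)$.
>
> **Open.** Choose one or more $F_i$ that are nontrivial trees and replace each by $F_i^-$, obtaining a state $\mathbf G$. This move has value $f(\mathbf G)$. *For agreement, it is permitted only if all of $F_1,\dots,F_k$ are trees.*

For example, take $T_1=(a,b,c)$ and $T_2=((a,b),c)$. Open both and split off the atom of $c$. What remains is two isolated leaves $a,b$ in the first coordinate and the tree $(a,b)$ in the second. For compatibility we may open that tree and collect both labels. For agreement we may not.

**Lemma 1.** *If $\mathbf F$ is not an atom, then $f(\mathbf F)$ is the largest value of a move from $\mathbf F$, or $0$ if there is no move.*

**Proof.** *No move has value above $f(\mathbf F)$.*

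For a split, let $Y$ solve $\mathbf G$ and let $Z$ solve $\mathbf H$. By (2), $L(Y)\cap L_i\subseteq L(G_i)$ and $L(Z)\cap L_i\subseteq L(H_i)$ for every $i$. So $Y$ and $Z$ have disjoint leaf sets, and
$$(Y\sqcup Z)|L_i\ \succeq\ (G_i|L(Y))\sqcup (H_i|L(Z))\ =\ F_i|L(Y\sqcup Z).$$
Thus $Y\sqcup Z$ solves $\mathbf F$.

For an opening, we have $G_i^+\succeq F_i$ for every $i$; for agreement this uses the side condition. If $Y$ solves $\mathbf G$, then
$$Y^+|L_i\ \succeq\ G_i^+|L(Y)\ \succeq\ F_i|L(Y).$$
Thus $Y^+$ solves $\mathbf F$.

*If $f(\mathbf F)>0$, some move has value at least $f(\mathbf F)$.*

Among the solutions with $f(\mathbf F)$ leaves, choose $Y$ with the fewest clusters. Put $X=L(Y)$.

**Step 1: try to split.** Write $Y=Y'\sqcup Y''$, where $Y'$ is one component and $Y''$ may be empty. By (1), no component of $F_i$ meets both $L(Y')$ and $L(Y'')$. Let $G_i$ consist of the components that meet $L(Y')$, and let $H_i$ consist of the others. Restricting (1) to $L(Y')$ and to $L(Y'')$ shows that $Y'$ solves $\mathbf G$ and $Y''$ solves $\mathbf H$. In particular, $\mathbf G$ is nonempty. If $\mathbf H$ is also nonempty, this split is the required move.

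So assume that $\mathbf H$ is empty. Then $Y=Y'$ is a tree, and every component of every $F_i$ meets $X\cap L_i$. Consequently,
$$\text{if } X\cap L_i\in F_i|X,\text{ then } F_i \text{ is a tree.} \tag{3}$$
For agreement, $F_i|X=Y|L_i$, so every nonempty $F_i$ satisfies the hypothesis of (3). Opening is therefore permitted in both problems.

**Step 2: try to open a root that $X$ does not need.** If some $F_i$ is a nontrivial tree with $F_i^-|X=F_i|X$, open it alone. Then $Y$ solves the new state, and we are done. Otherwise, by (2),
$$F_i^-|X=(F_i|X)\setminus\{X\cap L_i\}\quad\text{whenever $F_i$ is a nontrivial tree.} \tag{4}$$

We now have $|X|\ge2$. Indeed, suppose $X=\{x\}$. Each nonempty $F_i$ is then a tree containing $x$. It cannot be nontrivial, because $\{x\}\in F_i^-|X$ would contradict (4). By (2), $\mathbf F$ is then the atom of $x$, contrary to hypothesis.

**Step 3: delete the root of $Y$.** By the choice of $Y$, the forest $Y^-$ violates (1) for a nonempty set $I$ of indices. Let $i\in I$. In passing from $Y|L_i$ to $Y^-|L_i$, only the cluster $X\cap L_i$ can be lost. So it is lost, and it belongs to $F_i|X$. It is not a singleton, since singletons are never lost. By (3), $F_i$ is a nontrivial tree. Deleting $X\cap L_i$ from both sides of (1) and using (4) gives
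$$Y^-|L_i\succeq F_i^-|X .$$
Hence $Y^-$ solves the state obtained by opening the $F_i$ with $i\in I$. This move has value at least $|X|$. ∎

Every move leads to states with fewer clusters in total, so Lemma 1 computes $f$ recursively. The first half of its proof builds an optimal solution from the maximizing moves, using $\sqcup$ and ${}^+$.

## 4. Unrooted trees

A *rooting* of an unrooted tree is obtained by placing a root at an internal vertex or at the midpoint of an edge. A single leaf is its own rooting. For a rooted tree $Y$, let $\overline Y$ be obtained by forgetting the root, and suppressing it if it has degree two.

**Lemma 2.** *In either problem, $\overline Y$ is a supertree of the unrooted trees $T_1,\dots,T_k$ if and only if $Y$ is a supertree of some rootings $R_1,\dots,R_k$ of them.*

**Proof.** Forgetting the root commutes with restriction, and it preserves equality and refinement. This proves "if".

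Conversely, put $X=L(Y)$ and fix $i$. If $|X\cap L_i|\le1$, any rooting of $T_i$ will do. Otherwise $Y|L_i$ is a rooting of $\overline Y|L_i$. Contract the inner edges that turn $\overline Y|L_i$ into $T_i|X$ (none, for agreement), carrying the root along. This gives a rooting $R$ of $T_i|X$ with $Y|L_i\succeq R$.

The subtree of $T_i$ spanning $X\cap L_i$ is a subdivision of $T_i|X$. So the root of $R$ can be placed at a corresponding internal vertex or edge midpoint of that subtree. Rooting $T_i$ there gives $R_i$ with $R_i|X=R$. ∎

The unrooted optimum is therefore the maximum of $f(R_1,\dots,R_k)$ over all tuples of rootings.

## 5. Proof of the theorem

It remains to count the moves. Define the *bundles* of an input tree $T$ to be the following forests.

- If $T$ is rooted: $T$ itself and, for each internal vertex, the forest of subtrees rooted at its children.
- If $T$ is unrooted: each rooting $R$ and, if $R$ is nontrivial, the forest $R^-$.

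A *piece* is a union of some of the components of one bundle. Splitting a piece gives pieces. Opening a piece also gives a piece: it deletes a root $w$ and leaves components of the bundle at $w$. So a single table, indexed by $k$-tuples of pieces, is closed under both moves. It contains $(T_1,\dots,T_k)$ in the rooted case and every tuple of rootings in the unrooted case.

**The count.** Call an ordered pair $(G,H)$ with $G\sqcup H=F$ a *division* of $F$, allowing empty parts. A bundle with $d$ components has $2^d$ pieces. These have $3^d$ divisions in total, since each component goes left, goes right, or is omitted.

A rooted tree has at most $n-1$ internal vertices. An unrooted tree has at most $n$ internal vertices, $2n$ edges and $3n$ rootings. So the pieces of one input tree have at most $s$ divisions in total, where
$$\begin{aligned}
\text{rooted:}&\quad 3^D(n-1)+3\ \le\ 3^Dn=:s,\\
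\text{unrooted:}&\quad 3^Dn+3^2\cdot2n+3\cdot3n\ \le\ 2\cdot3^Dn=:s.
\end{aligned}$$
Since $2^d\le\frac23\,3^d$ for $d\ge1$, there are at most $(2s/3)^k$ states. A split chooses one division in each coordinate, so all states together have at most $s^k$ splits. They also have at most $s^k$ openings, because a state with $r$ nonempty coordinates has fewer than $2^r$ openings and at least $2^r$ tuples of divisions.

**The time.** Name each nonempty piece by its bundle and its set of components, and give the empty piece a single name. A piece with several names is simply treated several times, as in the count above. Tabulate the divisions and the opening of each piece, in total time $O(kDs)=O(s^k)$.

For each state, test whether it is an atom. If it is not, list its moves by nested loops over the coordinates that offer a choice, updating table addresses incrementally. Every loop has at least two iterations, so this costs $O(k)$ per state and $O(1)$ amortized time per move. Memoized evaluation of Lemma 1 therefore takes time
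$$O\big(k(2s/3)^k+s^k\big)=O(s^k).$$
The starting state has $O(kn)$ clusters, which splits partition and openings delete. Backtracking thus follows $O(kn)$ stored moves and recovers the supertree within the same bound. This proves the first two bounds.

**Rooted binary trees.** A binary tree has no proper refinement, so the two problems coincide and we may use the compatibility rules. Under these rules, opening never lowers $f$, because it only removes clusters from the right side of (1). By Lemma 1 it does not raise $f$ either. So whenever a state can be opened, we follow one opening and ignore all other moves.

Splits are then needed only when each coordinate is empty, a single leaf, or a pair of sibling subtrees. For each input tree, these pieces have at most $1+2n+4(n-1)<6n$ divisions. Each input tree has at most $3n$ pieces. The time is therefore $O(k(3n)^k+(6n)^k)=O(6^kn^k)$. ∎

**Remark.** Lemma 2 needs roots on edges, whereas the "rooted variants" of [3, §6] are rooted only at internal vertices. The quartets $12|34$, $23|45$ and $34|56$ all agree with the caterpillar on $1,\dots,6$. Suppose each is rooted at an internal vertex. Agreement of the first two on $\{2,3,4\}$ forces the second to be $(2,3,(4,5))$. On $\{3,4,5\}$ this disagrees with both such rootings of the third.
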